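\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{condition}[prop]{Condition}
\theoremstyle{definition}
\newtheorem{pa}[prop]{}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\K}{\mathbb{K}}
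\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cN}{\textup{(N)}}
\newcommand{\cS}{\textup{($\Sigma$)}}

\title[Self-Normalising Sylow $2$-Subgroups]{A Short Proof of the Self-Normalising Sylow $2$-Subgroup Conditions in Characteristic $2$ and Type $\mathsf{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro's character-theoretic criterion for a Sylow $2$-subgroup to be self-normalising reduces to two conditions on simple groups. Schaeffer Fry and Taylor verified these for $\PSL_n(q)$, $\PSU_n(q)$ and the groups of Lie type in characteristic $2$. We give a short proof of their theorem. In characteristic $2$ the conditions become a statement about units and idempotents in a finite ring. In odd characteristic they follow from Brauer's first main theorem and Lusztig restriction, without generalised Gelfand--Graev representations.
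\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Let $\sigma$ be the automorphism of $\mathbb{Q}^{\mathrm{ab}}$ that is trivial on roots of unity of $2$-power order and squares those of odd order. In \cite{Nav04} Navarro derived the following statement from his Galois-theoretic refinement of the McKay conjecture.
\end{pa}

\begin{conj}[Navarro]\label{conj:navarro}
The Sylow $2$-subgroups of a finite group are self-normalising precisely when $\sigma$ fixes all of its irreducible characters of odd degree.
\end{conj}

\begin{pa}
Schaeffer Fry \cite{SF16} reduced Conjecture \ref{conj:navarro} to a property of simple groups, called being SN2S-Good, and completed its proof in \cite{SF19}. An essential step was the following result of Schaeffer Fry and Taylor \cite{SFT18a}, which is the subject of this article.
\end{pa}

\begin{maintheorem}\label{thm:main}
Let $\bG$ be a simple, simply connected algebraic group over $\K=\overline{\mathbb{F}}_p$ and let $F$ be a Frobenius endomorphism of $\bG$. Suppose that $p=2$ or $\bG=\SL_n(\K)$. If $S=\bG^F/Z(\bG^F)$ is simple, then $S$ is SN2S-Good.
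\end{maintheorem}

\begin{pa}
The proof in \cite{SFT18a} lists the $2$-groups of automorphisms $Q$ for which $SQ$ has a self-normalising Sylow $2$-subgroup, and constructs a suitable semisimple element for every other $Q$. It also develops the Galois action on generalised Gelfand--Graev representations (GGGRs), treats $\SL_4(q)$ and $\mathrm{SU}_4(q)$ separately, and relies on computer calculations for exceptional covering groups. The list in characteristic $2$ is taken up again in \cite{SFT18b}. For these groups the much stronger inductive McKay--Navarro condition at the prime $2$ has since been established \cite{Ruh21,Joh22,RSF}, by correspondingly longer arguments.

Our proof needs no list of groups $Q$, no GGGRs and no information on Schur multipliers, and it uses no result from the papers just mentioned. Besides standard Deligne--Lusztig theory and block theory, it rests on the structure of Sylow $2$-subgroups and their normalisers, and on the character tables of $\PSL_2(q)$ and $\mathsf{F}_4(2)$.
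\end{pa}

\begin{pa}
When $p=2$ we label the semisimple characters of the adjoint group by the elements of a finite ring. The coordinates are Steinberg's \cite{Ste65}. Their use as character labels is due to Maslowski \cite{Mas10}, and the Galois action on the labels was found by Ruhstorfer \cite{Ruh21}, see also \cite{Joh22}. What we add is the use of the ring structure. The Galois automorphism acts by squaring, the $Q$-invariant characters form a subring, and the units of this subring describe the Sylow normaliser. Both conditions then follow from the fact that every element of the subring is a unit times an idempotent.
\end{pa}

\begin{pa}
When $p$ is odd, Brauer's first main theorem reduces the problem to the principal $2$-block, whose relevance is known from \cite{SFT18b}. There we compute the action of $\sigma$ on character values by Lusztig restriction. This idea appears in \cite[\S10]{SFT18a} for one family of classes in the case $n=4$. We observe that it works for all classes and all $n$, and can therefore replace the GGGRs. We also give direct proofs of two auxiliary facts. Lemma \ref{lem:stab} is a weak form of results in \cite[Lemmas 4.5, 4.6]{NT16} and \cite[\S10]{SFT18a}, and calculations close to Lemma \ref{lem:square} can be found in \cite{SFV19}.
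\end{pa}

\begin{pa}
In Section \ref{sec:conditions} we recall the conditions and combine them into one equivalence. Sections \ref{sec:ring} and \ref{sec:p2} prove this equivalence for $p=2$. Sections \ref{sec:blocks} and \ref{sec:principal} contain the results on blocks from which, in Section \ref{sec:typeA}, we deduce it for odd $p$.
\end{pa}

\section{The Conditions on Simple Groups}\label{sec:conditions}

\begin{pa}[Notation]
For a finite group $G$ we write $\Irr_{2'}(G)$ for the set of irreducible characters of odd degree. All blocks are $2$-blocks. If $g_2$ and $g_{2'}$ are the $2$-part and the $2'$-part of $g\in G$, then considering eigenvalues shows that
\begin{equation}\label{eq:sigma}
\chi^\sigma(g)=\chi(g_2g_{2'}^2)
\end{equation}
for every character $\chi$ of $G$. We will often use that a $2$-group acting on a set of odd size has a fixed point. We also use that a $2$-group acting on an abelian group $A$ of odd order has a non-trivial fixed point on $A$ if and only if it has one on $\Irr(A)$.
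\end{pa}

\begin{condition}\label{cond:IF}
Let $G$ be quasisimple with centre $Z$ and let $Q\leqslant\Aut(G)$ be a $2$-group. Suppose $G/Z$ has a $Q$-invariant Sylow $2$-subgroup $P/Z$ with $C_{N_G(P)/P}(Q)=1$. If $\lambda\in\Irr(Z)$ is $Q$-invariant and $\sigma$-fixed, then $\sigma$ fixes every $Q$-invariant $\chi\in\Irr_{2'}(G)$ lying over $\lambda$.
\end{condition}

\begin{condition}\label{cond:FI}
Let $S$ be non-abelian simple and let $Q\leqslant\Aut(S)$ be a $2$-group stabilising a Sylow $2$-subgroup $P$ of $S$. If $\sigma$ fixes every $Q$-invariant $\chi\in\Irr_{2'}(S)$, then $C_{N_S(P)/P}(Q)=1$.
\end{condition}

\begin{definition}
A non-abelian simple group $S$ is \emph{SN2S-Good} if it satisfies Condition \ref{cond:FI} and every quasisimple group with central quotient $S$ satisfies Condition \ref{cond:IF}.
\end{definition}

\begin{pa}\label{pa:NS}
Given $S$, $P$ and $Q$ as in Condition \ref{cond:FI}, consider the statements
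\begin{itemize}
\item[\cN] $C_{N_S(P)/P}(Q)=1$,
\item[\cS] every $Q$-invariant $\chi\in\Irr_{2'}(S)$ is $\sigma$-fixed.
\end{itemize}
The subgroup $PQ$ is a Sylow $2$-subgroup of $SQ\leqslant\Aut(S)$, and $N_{SQ}(PQ)/PQ\cong C_{N_S(P)/P}(Q)$. Hence both statements depend only on the conjugacy class of the image of $Q$ in $\Out(S)$.
\end{pa}

\begin{lem}\label{lem:reduction}
If \cN{} and \cS{} are equivalent for all $P$ and $Q$, then $S$ is SN2S-Good.
\end{lem}

\begin{proof}
Condition \ref{cond:FI} says that \cS{} implies \cN. Now take $G$, $Q$, $\lambda$ and $\chi$ as in Condition \ref{cond:IF}, with $G/Z\cong S$. Since $G$ is perfect, $\det\chi$ is trivial. Thus $\lambda^{\chi(1)}=1$ and $\lambda$ has odd order. Then $\lambda=\lambda^\sigma=\lambda^2$, so $\lambda=1$ and $\chi$ is a character of $S$. The hypothesis on $P$ is \cN{} for the image of $Q$ in $\Aut(S)$. Hence \cS{} holds and $\chi^\sigma=\chi$.
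\end{proof}

\section{A Ring of Labels for Semisimple Characters}\label{sec:ring}

\begin{assumption}
In Sections \ref{sec:ring} and \ref{sec:p2} we take $p=2$ and suppose that $S=\bG^F/Z(\bG^F)$ is simple. Here $F$ may be any Steinberg endomorphism, so Suzuki and Ree groups are allowed.
\end{assumption}

\begin{pa}\label{pa:setup}
Let $\bH$ be the adjoint group of the same type as $\bG$. Choose an $F$-stable Borel subgroup $\bB=\bT\bU$, where $\bT$ is an $F$-stable maximal torus and $\bU$ is the unipotent radical. Write $H$, $T$ and $U$ for the groups of $F$-fixed points. We recall the following from \cite[Chapter 2]{GLS}. The group $S$ is identified with $O^{2'}(H)$, and $H=ST$, so $H/S$ is abelian of odd order. The group $U$ is a Sylow $2$-subgroup of $S$, with normaliser $U\rtimes(T\cap S)$. Finally $\Aut(S)=H\rtimes E$, where $E$ is the group generated by the field and graph automorphisms.

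Call an endomorphism of $\bH$ \emph{admissible} if it is bijective, commutes with $F$ and stabilises $\bB$ and $\bT$. Every element of $E$ is the restriction of an admissible endomorphism. This includes the exceptional graph automorphisms in types $\mathsf{B}_2$ and $\mathsf{F}_4$.
\end{pa}

\begin{pa}\label{pa:Xi}
Since $\bH$ has connected centre, we have the following, see \cite[\S10]{DL76} and \cite[\S\S8.1--8.4]{Car85}. Let $U_0$ be the intersection of $U$ with the product of the non-simple root subgroups of $\bU$. Then $U/U_0=\prod_{i\in I}X_i$ is elementary abelian, where $I$ is the set of $F$-orbits of simple roots. For $J\subseteq I$, the linear characters of $U/U_0$ that are non-trivial on $X_i$ exactly when $i\in J$ form one $T$-orbit. Let $\psi_J$ be one of them. Then
\[
\Xi=\sum_{J\subseteq I}(-1)^{|J|}\Ind_U^H(\psi_J)
\]
is the Alvis--Curtis dual of the Gelfand--Graev character. Its irreducible constituents are the \emph{semisimple} characters of $H$. They have odd degree, they occur in $\Xi$ with multiplicity $\pm1$, and each Lusztig series contains exactly one of them.

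The formula shows that $\Xi$ is fixed by $E$, by $\sigma$ and by multiplication with $\Irr(H/S)$. Hence these operations permute the semisimple characters. The next lemma is well known, compare \cite[Theorem 6.8]{Mal07}, and its proof is a variant of the argument in \cite{GLL76}.
\end{pa}

\begin{lem}\label{lem:odd-ss}
If $S$ is neither $\Sp_{2r}(2)$ nor $\mathsf{F}_4(2)$, then every $\chi\in\Irr_{2'}(H)$ is semisimple.
\end{lem}

\begin{proof}
For these simple groups $U_0=[U,U]$, by \cite[Lemma 7]{How74}. The non-linear irreducible characters of $U$ have even degree, and the $T$-orbit of each $\psi_J$ has odd length. Therefore
\[
\chi(1)\equiv\sum_{J\subseteq I}\langle\Res_U^H(\chi),\psi_J\rangle\equiv\langle\chi,\Xi\rangle\pmod 2.\qedhere
\]
\end{proof}

\begin{pa}\label{pa:ring}
Let $W$ be the Weyl group and $Y$ the cocharacter group of $\bT$. As $\bH$ is adjoint, $Y$ has a basis $\omega_1,\dots,\omega_r$ dual to the simple roots. We identify the dual torus $\bT^\star=\Hom(Y,\K^\times)$ with the group of units of the ring $\K^r$ by $t\mapsto(t(\omega_i))_i$.

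An admissible endomorphism $\varphi$ acts on $Y$, normalising $W$. It satisfies $\varphi(\omega_i)=2^{a_i}\omega_{\pi(i)}$ for a permutation $\pi$ and integers $a_i\geqslant0$. Thus the map $t\mapsto t\circ\varphi$ on $\bT^\star$ is the restriction of the ring automorphism
\[
\varphi^\star:\K^r\to\K^r,\qquad (x_i)_i\mapsto\big(x_{\pi(i)}^{2^{a_i}}\big)_i.
\]
In particular this applies to $F$, and we define the finite ring
\[
R=\{x\in\K^r\mid F^\star(x)=x\}.
\]
After the usual choices, duality gives an isomorphism $\Irr(T)\cong(\bT^\star)^{F^\star}=R^\times$, under which $\theta\mapsto\theta\circ\varphi$ corresponds to $\varphi^\star$. Let $Z^\star\leqslant R^\times$ be the subgroup corresponding to $\Irr(T/(T\cap S))=\Irr(H/S)$, and write $\hat z\in\Irr(H/S)$ for the character attached to $z\in Z^\star$. The group $Z^\star$ consists of the $F^\star$-fixed central elements of the dual group, see \cite[(8.19)]{CE04}. So each $z\in Z^\star$ is trivial on the coroots of $\bH$.
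\end{pa}

\begin{prop}\label{prop:labels}
There is a bijection $x\mapsto\chi_x$ from $R$ onto the set of semisimple characters of $H$ such that, for all admissible $\varphi$ and all $z\in Z^\star$,
\[
\chi_x\circ\varphi=\chi_{\varphi^\star(x)},\qquad \chi_x^\sigma=\chi_{x^2},\qquad \hat z\chi_x=\chi_{zx}.
\]
\end{prop}

\begin{proof}
The Lusztig series of $H$ are indexed by the $F^\star$-stable $W$-orbits on $\bT^\star$. Namely, a pair $(\bT',\theta)$, consisting of an $F$-stable maximal torus and a character of $\bT'^F$, determines such an orbit $Wt$, and the constituents of $R_{\bT'}^{\bH}(\theta)$ lie in the series of $t$, see \cite[\S5]{DL76}. Composing $R_{\bT'}^{\bH}(\theta)$ with $\varphi$, applying $\sigma$, or multiplying by $\hat z$ gives the Deligne--Lusztig character of
\[
(\varphi^{-1}(\bT'),\theta\circ\varphi),\qquad(\bT',\theta^2),\qquad(\bT',\hat z\theta)
\]
respectively. For the first see \cite[\S2]{NTT08}. The other two follow from the character formula, as $\theta$ has odd order. So these operations take the series of $t$ to those of $\varphi^\star(t)$, $t^2$ and $zt$, see also \cite[13.30]{DM91}.

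Now define $m:\bT^\star\to\K^r$ by
\[
m(t)_i=\sum_{y\in W\omega_i}t(y).
\]
These $r$ orbit sums are algebraically independent generators of the invariant ring $\K[Y]^W$, by \cite[VI, \S3.4, Th\'eor\`eme 1]{Bou68}. Hence $m$ induces a bijection $\bT^\star/W\to\K^r$. Moreover
\[
m(\varphi^\star(t))=\varphi^\star(m(t)),\qquad m(t^2)=m(t)^2,\qquad m(zt)=z\,m(t).
\]
The first two identities hold because $\varphi$ maps $W\omega_i$ bijectively onto $2^{a_i}W\omega_{\pi(i)}$ and squaring is additive in $\K$. The third holds because each $y\in W\omega_i$ is congruent to $\omega_i$ modulo the coroot lattice. Taking $\varphi=F$, we see that the $F^\star$-stable orbits correspond to the elements of $R$. We let $\chi_{m(t)}$ be the semisimple character in the series of $t$.
\end{proof}

\section{The Conditions when $p=2$}\label{sec:p2}

\begin{pa}
As $H/S$ has odd order, the image of $E$ contains a Sylow $2$-subgroup of $\Out(S)$. By \ref{pa:NS} we may thus assume that $P=U$ and $Q\leqslant E$. Let $R_Q$ be the subring of $R$ fixed by $\varphi^\star$ for all admissible $\varphi$ that restrict to an element of $Q$. Then $\chi_x$ is $Q$-invariant if and only if $x\in R_Q$, and the $Q$-invariant linear characters of $T$ correspond to $R_Q^\times$.
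\end{pa}

\begin{lem}\label{lem:units}
Statement \cN{} holds if and only if $R_Q^\times\subseteq Z^\star$.
\end{lem}

\begin{proof}
Since $N_S(U)/U\cong T\cap S$, statement \cN{} holds if and only if $Q$ fixes no non-trivial element of $\Irr(T\cap S)\cong R^\times/Z^\star$. As $|Z^\star|$ is odd, a coset of $Z^\star$ is $Q$-stable if and only if it meets $R_Q^\times$.
\end{proof}

\begin{prop}\label{prop:p2FI}
Statement \cS{} implies \cN.
\end{prop}

\begin{proof}
Suppose \cN{} fails, and choose $x\in R_Q^\times\setminus Z^\star$. For every $y\in R$ we have
\[
\langle\Res_S^H(\chi_x),\Res_S^H(\chi_y)\rangle=\sum_{z\in Z^\star}\langle\hat z\chi_x,\chi_y\rangle=|\{z\in Z^\star\mid zx=y\}|.
\]
This is $1$ for $y=x$, because $x$ is a unit, and it is $0$ for $y=x^2$, because $x\notin Z^\star$. Thus $\Res_S^H(\chi_x)$ is irreducible and is moved by $\sigma$. It is $Q$-invariant of odd degree, so \cS{} fails.
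\end{proof}

\begin{pa}
For the converse we first deal with the groups excluded from Lemma \ref{lem:odd-ss}.
\end{pa}

\begin{lem}\label{lem:q2}
If $S$ is $\Sp_{2r}(2)$ or $\mathsf{F}_4(2)$, then $\sigma$ fixes every $\chi\in\Irr_{2'}(S)$.
\end{lem}

\begin{proof}
For $\mathsf{F}_4(2)$ this is read off from the character table \cite{ATLAS}. Let $g=xu\in\Sp(V)$, where $V=\mathbb{F}_2^{2r}$, $x=g_{2'}$ and $u=g_2$. By \eqref{eq:sigma} it suffices to show that $g$ is conjugate to $x^2u$. Both elements preserve $V=C_V(x)\perp[V,x]$ and they agree on the first summand, so we may assume that $1$ is not an eigenvalue of $x$.

The Jordan blocks of $x^2u$ with eigenvalue $a^2$ have the same sizes as those of $g$ with eigenvalue $a$. As $g$ is defined over $\mathbb{F}_2$, these are also the sizes of the blocks of $g$ with eigenvalue $a^2$. So $g$ and $x^2u$ have the same Jordan form. The eigenspaces of $x$ are totally isotropic and come in dual pairs, so the centraliser of $x$ in $\Sp(V\otimes\K)$ is a product of general linear groups. It follows that $g$ and $x^2u$ are conjugate in $\Sp(V\otimes\K)$ and have connected centralisers. Now apply the Lang--Steinberg theorem.
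\end{proof}

\begin{prop}\label{prop:p2IF}
Statement \cN{} implies \cS.
\end{prop}

\begin{proof}
By Lemma \ref{lem:q2} we may assume that Lemma \ref{lem:odd-ss} applies. Let $\chi\in\Irr_{2'}(S)$ be $Q$-invariant. The irreducible characters of $H$ over $\chi$ have odd degree and form one orbit under $\Irr(H/S)$. Their number is therefore odd, so $Q$ fixes one of them. By Lemma \ref{lem:odd-ss} this character is $\chi_x$ for some $x\in R_Q$.

The finite subring $R_Q\subseteq\K^r$ is a product of fields, so $x=ze$ with $z\in R_Q^\times$ and $e^2=e$. By Lemma \ref{lem:units} we have $z\in Z^\star$. Hence $\chi_e=\hat z^{-1}\chi_x$ also lies over $\chi$, and $\chi_e^\sigma=\chi_{e^2}=\chi_e$.

Thus $\sigma$ permutes the constituents of $\Res_S^H(\chi_e)$, preserving their multiplicities. These constituents are $H$-conjugate, so their $\langle\sigma\rangle$-orbits all have the same length $\ell$. By \eqref{eq:sigma} the characters in one orbit agree on the $2$-group $U$, so $\Res_U^H(\chi_e)$ is $\ell$ times a character. Since $\Xi$ is induced from a virtual character of $U$, it follows that $\ell$ divides $\langle\chi_e,\Xi\rangle=\pm1$. Hence $\chi^\sigma=\chi$.
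\end{proof}

\begin{rem}
The inclusion in Lemma \ref{lem:units} can hold with $R_Q^\times\neq1$. If $S=\PSL_3(4)$ and $Q$ is generated by the graph-field involution, then $R_Q=\{(a,a^2)\mid a\in\mathbb{F}_4\}$ and $R_Q^\times=Z^\star$. So \cN{} may hold although $Q$ contains no generator of the group of field automorphisms. The arguments above do not have to single out such cases.
\end{rem}

\section{Blocks of Maximal Defect}\label{sec:blocks}

\begin{pa}
In type $\mathsf{A}$ and odd characteristic, the normaliser of a Sylow $2$-subgroup $P$ is almost always the direct product of $P$ with an abelian group. In that situation block theory gives one of the two implications and restricts the other to the principal block.
\end{pa}

\begin{lem}\label{lem:blocks}
Let $S$, $P$ and $Q$ be as in Condition \ref{cond:FI}. Assume that $N=N_S(P)=P\times C$ with $C$ abelian.
\begin{itemize}
\item[(a)] If \cN{} holds, then every $Q$-invariant $\chi\in\Irr_{2'}(S)$ lies in the principal block.
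\item[(b)] If \cN{} fails, then so does \cS.
\end{itemize}
\end{lem}

\begin{proof}
Each block of $N$ contains exactly one character $\theta\in\Irr(N/P)=\Irr(C)$. Let $B_\theta$ be the block of $S$ induced from it. By Brauer's first and third main theorems, $\theta\mapsto B_\theta$ is a bijection onto the set of blocks of maximal defect, and $B_1$ is the principal block. By \cite[Corollary 6.4]{Nav98}, $B_\theta$ is the unique block whose component in $\Ind_N^S(\theta)$ has odd degree. Hence the bijection commutes with $Q$ and with $\sigma$.

If \cN{} holds, then $\theta=1$ is the only $Q$-invariant element of $\Irr(C)$. Characters of odd degree lie in blocks of maximal defect, so (a) follows.

If \cN{} fails, choose a $Q$-invariant $\theta\neq1$. The $B_\theta$-component of $\Ind_N^S(\theta)$ is $Q$-invariant of odd degree. Non-trivial $Q$-orbits have even length, so this component has a $Q$-invariant irreducible constituent $\chi$ of odd degree. Then $\chi^\sigma$ lies in $B_{\theta^2}\neq B_\theta$, which proves (b).
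\end{proof}

\section{The Principal Block of $\SL_n^\varepsilon(q)$}\label{sec:principal}

\begin{assumption}
For the rest of the article $p$ is odd and $\bG=\SL_n(\K)$. We write $G=\bG^F=\SL_n^\varepsilon(q)$ and $\wt G=\GL_n(\K)^F=\GL_n^\varepsilon(q)$, where $\varepsilon=1$ in the linear case and $\varepsilon=-1$ in the unitary case.
\end{assumption}

\begin{pa}\label{pa:E2}
The determinant maps $\wt G$ onto the cyclic group $\mu=\{a\in\K^\times\mid a^{\varepsilon q}=a\}$ of even order $q-\varepsilon$. Let $G^{+}\leqslant\wt G$ be the subgroup of elements whose determinant is a square in $\mu$. It is the unique subgroup of index $2$ containing $G$.

For a connected reductive group $\bL$ with Frobenius endomorphism $F$, let $\mathcal{E}_2(\bL^F)$ be the union of the Lusztig series labelled by $2$-elements. It consists of the irreducible constituents of the $R_{\bT}^{\bL}(\theta)$ with $\theta$ of $2$-power order. We need the following facts.
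\begin{itemize}
\item[(a)] The set $\mathcal{E}_2(\bL^F)$ is a union of blocks, so it contains the principal block. This is a theorem of Brou\'e and Michel, see \cite[Theorem 9.12]{CE04}.
\item[(b)] The central elements of $\bL^F$ of odd order lie in the kernel of every $\psi\in\mathcal{E}_2(\bL^F)$. Indeed, the centre acts on a constituent of $R_{\bT}^{\bL}(\theta)$ through $\theta$, see \cite[11.1(d)]{Bon06}.
\item[(c)] If $\bL$ is an $F$-stable Levi subgroup of $\bG$ and $\chi\in\mathcal{E}_2(G)$, then the constituents of ${}^*R_{\bL}^{\bG}(\chi)$ lie in $\mathcal{E}_2(\bL^F)$, see \cite[Th\'eor\`eme 11.10]{Bon06}.
\item[(d)] For such $\bL$ we have $\chi(l)={}^*R_{\bL}^{\bG}(\chi)(l)$ whenever $\bL$ contains the connected centraliser in $\bG$ of the semisimple part of $l\in\bL^F$, see \cite[Chapter 12]{DM91} or \cite[\S25.A]{Bon06}.
\end{itemize}
\end{pa}

\begin{lem}\label{lem:values}
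Let $\chi\in\Irr(G)$ lie in the principal block. If $g=xu$ is the Jordan decomposition of $g\in G$, with $x$ semisimple, then $\chi^\sigma(g)=\chi(xu^2)$.
\end{lem}

\begin{proof}
Put $y=x_{2'}$. As $u$ has odd order, \eqref{eq:sigma} gives $\chi^\sigma(g)=\chi(yxu^2)$. The elements $x$ and $yx$ generate the same cyclic group, so they have the same centraliser $\bL$ in $\bG$. This is an $F$-stable Levi subgroup because $\bG=\SL_n(\K)$. Now $y$ is a central element of $\bL^F$ of odd order. By \ref{pa:E2}(a)--(c) it lies in the kernel of each constituent of ${}^*R_{\bL}^{\bG}(\chi)$. Applying \ref{pa:E2}(d) twice, we obtain
\[
\chi(yxu^2)={}^*R_{\bL}^{\bG}(\chi)(yxu^2)={}^*R_{\bL}^{\bG}(\chi)(xu^2)=\chi(xu^2).\qedhere
\]
\end{proof}

\begin{pa}
It remains to conjugate $xu$ to $xu^2$ by an element of $\wt G$ that fixes $\chi$. The next two lemmas show that this is possible when $\chi(1)$ is odd and $n\geqslant3$.
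\end{pa}

\begin{lem}\label{lem:square}
Let $g=xu$ be the Jordan decomposition of $g\in G$. Then $hgh^{-1}=xu^2$ for some $h\in\wt G$. If $4$ divides $n$, then $h$ can be chosen in $G^{+}$.
\end{lem}

\begin{proof}
Let $\bZ$ be an $F$-stable maximal torus of the connected group $C_{\GL_n(\K)}(g)$, and let $V_1,\dots,V_k$ be its weight spaces in $\K^n$. By maximality, $g$ acts on each $V_i$ as a single Jordan block and $\bZ$ is the centre of the $F$-stable Levi subgroup $\bM=\prod_i\GL(V_i)$. Thus $x\in\bZ$, while $u$ and $u^2$ are regular unipotent in $\bM$. Centralisers in $\bM$ are connected, so the Lang--Steinberg theorem gives $h\in\bM^F$ with $huh^{-1}=u^2$. This proves the first claim.

Assume that $4$ divides $n$. Let $n_i=\dim V_i$, let $d=\gcd(n_1,\dots,n_k)$, and define a character of $\bZ$ by $e(c_1,\dots,c_k)=\prod_ic_i^{n_i/d}$. Then $e^d=\det$ on $\bZ$. The character group of $\bZ$ is torsion-free, so $e\circ F=e^{\varepsilon q}$. Also $\ker e$ is connected, so $e(\bZ^F)=\mu$. If $d$ is odd, it follows that $\bZ^F\not\leqslant G^{+}$. We can then multiply $h$ by an element of $\bZ^F$ so that it lies in $G^{+}$.

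Suppose that $d$ is even. Let $\bB=\bT\bU$ be the unique Borel subgroup of $\bM$ containing $u$. It is $F$-stable, and we take $\bT$ to be $F$-stable too. As $\bB$ contains $u^2$, it is normalised by $h$, so $h\in t\bU$ for some $t\in\bT^F$. The image of $u$ in $\bU/[\bU,\bU]$ has non-zero coordinate at each simple root $\alpha$, and squaring doubles these coordinates. Hence $\alpha(t)=2$ for all simple $\alpha$.

Let $\lambda:\K^\times\to\bT$ be the sum of the positive coroots of $\bM$, so that $\lambda(a)$ acts on $V_i$ with eigenvalues $a^{n_i-1},a^{n_i-3},\dots,a^{1-n_i}$. Choose $a\in\K$ with $a^2=2$. Then $t=c\lambda(a)$ with $c\in\bZ$, and $\det h=\det c$. Put $\eta=a^{q-1}=\pm1$. Since $F$ stabilises $\bB$ and $\bT$, and every $n_i$ is even, we have $F(\lambda(a))=\lambda(a^q)=\eta\lambda(a)$. Therefore $F(c)=\eta c$. For $f=e^{d/2}$ this gives
\[
f(c)^{\varepsilon q}=f(\eta c)=\eta^{n/2}f(c)=f(c).
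\]
So $f(c)\in\mu$, and $\det h=f(c)^2$ shows that $h\in G^{+}$.
\end{proof}

\begin{lem}\label{lem:stab}
Assume $n\geqslant3$ and let $\chi\in\Irr_{2'}(G)$ lie in the principal block. Then $\chi$ is fixed by $G^{+}$. If $4$ does not divide $n$, then $\chi$ is fixed by $\wt G$.
\end{lem}

\begin{proof}
Identify $\wt G$ with its dual group. Then the linear characters of $\wt G/G$ are the $\hat z$ with $z\in Z(\wt G)$, and $\hat z\,\mathcal{E}(\wt G,s)=\mathcal{E}(\wt G,zs)$. Choose $\wt\chi$ over $\chi$ in the principal block of $\wt G$. By \ref{pa:E2}(a) we have $\wt\chi\in\mathcal{E}(\wt G,s)$ for a $2$-element $s$. Let $D=\{z\in Z(\wt G)\mid\hat z\wt\chi=\wt\chi\}$. As $\wt G/G$ is cyclic, $|D|$ is the length of the $\wt G$-orbit of $\chi$, and $\wt\chi(1)=|D|\chi(1)$. So we must show that $D=1$, or else $|D|=2$ and $4$ divides $n$.

For $z\in D$ the element $zs$ is conjugate to $s$, so $D$ is a $2$-group. Let $\wt C=\{y\in\wt G\mid ysy^{-1}\in Ds\}$. The map $c(y)=ysy^{-1}s^{-1}$ is a homomorphism from $\wt C$ onto $D$ with kernel $C_{\wt G}(s)$. The $p'$-part of $[\wt G:C_{\wt G}(s)]$ divides $\wt\chi(1)=|D|\chi(1)$, see \cite[13.24]{DM91}, so $\wt C$ has odd index. Thus $\wt C$ contains a Sylow $2$-subgroup $\wt P$ of $\wt G$, and $c(\wt P)=D$.

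By the order formula, the subgroup $(\GL_2^\varepsilon(q)\wr\mathfrak{S}_k)\times\GL_{n-2k}^\varepsilon(q)$ with $k=\lfloor n/2\rfloor$ has odd index in $\wt G$. The Sylow $2$-subgroups of $\mathfrak{S}_k$ are generated by involutions. Hence $\wt P$ is generated by elements $y$ of two kinds:
\begin{itemize}
\item[(i)] elements having $1$ as an eigenvalue of multiplicity at least $n-2$,
\item[(ii)] involutions whose $(-1)$-eigenspace has even dimension.
\end{itemize}
Suppose such a generator has $c(y)=\zeta I_n$ with $\zeta\neq1$. Then $s^{-1}ys=\zeta y$, so multiplication by $\zeta$ permutes the eigenvalues of $y$, preserving multiplicities. As $\zeta$ has even order, $n$ is even and so $n\geqslant4$. In case (i), both $1$ and $\zeta$ have multiplicity at least $n-2$. This forces $n=4$ and the eigenvalues to be $1,1,\zeta,\zeta$, whence $\zeta=-1$. In case (ii), we have $\zeta=-1$ and the $(-1)$-eigenspace has dimension $n/2$. In both cases $\zeta=-1$ and $4$ divides $n$, as required.
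\end{proof}

\begin{prop}\label{prop:principal}
If $n\geqslant3$, then $\sigma$ fixes every $\chi\in\Irr_{2'}(G)$ in the principal block.
\end{prop}

\begin{proof}
Let $g=xu\in G$. By Lemmas \ref{lem:square} and \ref{lem:stab}, some element of $\wt G$ fixes $\chi$ and conjugates $g$ to $xu^2$. By Lemma \ref{lem:values} we get $\chi^\sigma(g)=\chi(xu^2)=\chi(g)$.
\end{proof}

\section{The Conditions for Type $\mathsf{A}$}\label{sec:typeA}

\begin{prop}\label{prop:typeA}
If $S=\PSL_n^\varepsilon(q)$ is simple and $q$ is odd, then \cN{} and \cS{} are equivalent.
\end{prop}

\begin{proof}
First assume $n\geqslant3$. Then $N_S(P)=P\times C$ with $C$ abelian, by \cite[Theorem 4]{CF64} and \cite[Theorem 1 and Corollary]{Kon05}. By Lemma \ref{lem:blocks}(b), \cS{} implies \cN. Conversely, if \cN{} holds, then each $Q$-invariant $\chi\in\Irr_{2'}(S)$ lies in the principal block of $S$, by Lemma \ref{lem:blocks}(a). Its inflation lies in the principal block of $G$, so it is $\sigma$-fixed by Proposition \ref{prop:principal}.

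Now let $S=\PSL_2(q)$, and let $\eta=\pm1$ satisfy $q\equiv\eta\pmod4$. We use the well-known character table and Sylow normalisers of $S$, see \cite{Bon11}. There are four irreducible characters of odd degree. The trivial and Steinberg characters are rational. The other two, $\xi_1$ and $\xi_2$, have degree $(q+\eta)/2$ and field of values $\mathbb{Q}(\sqrt{\eta q})$, and they are interchanged by $\PGL_2(q)$. Since $\sigma$ is a Frobenius element at $2$, it fixes $\sqrt{\eta q}$ if and only if $\eta q\equiv1\pmod8$.

If $q\equiv\pm1\pmod8$, then $N_S(P)=P$ and all four characters are $\sigma$-fixed, so both statements hold. If $q\equiv\pm3\pmod8$, then $q$ is an odd power of $p$, so $SQ$ is $S$ or $\PGL_2(q)$. When $SQ=S$ both statements fail, because $N_S(P)\cong\mathfrak{A}_4$ and $\xi_1^\sigma\neq\xi_1$. When $SQ=\PGL_2(q)$ both hold, because $N_{SQ}(P)\cong\mathfrak{S}_4$ and neither $\xi_i$ is $Q$-invariant.
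\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements \cN{} and \cS{} are equivalent by Propositions \ref{prop:p2FI} and \ref{prop:p2IF} when $p=2$, and by Proposition \ref{prop:typeA} when $p$ is odd. The theorem now follows from Lemma \ref{lem:reduction}.
\end{proof}

\end{document}
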